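\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title[K\"ahler-Einstein metrics and higher Futaki invariants]
{K\"ahler-Einstein Fano manifolds, higher Futaki invariants,
harmonic Chern forms and Chow stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q20, 14J45, 14L30}

\begin{document}

\begin{abstract}
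We ask which of the integral invariants of Futaki and Morita
obstruct K\"ahler-Einstein metrics on Fano manifolds.
In dimension at least eleven, the Futaki character is the only
obstruction among the invariants divisible by $c_1^5$.
In dimension at least twelve, we determine all linear relations
that a K\"ahler-Einstein metric imposes on Bando's invariants
and on the obstructions to asymptotic Chow semistability.
We also find K\"ahler-Einstein Fano manifolds whose first
non-zero invariant has any prescribed order.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Fano manifold} is a smooth complex projective variety $X$
with ample anticanonical bundle. If $\CC^*$ acts on a Fano $n$-fold $X$,
then every polynomial $\psi \in \QQ[c_1,\ldots,c_n]$ of weighted degree $n+1$
yields a number: insert the equivariant Chern classes of $X$ and integrate.
These are the \emph{Futaki-Morita invariants}~\cite{FuMo}.
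For $\psi = c_1^{n+1}$ one obtains the \emph{Futaki character},
which vanishes whenever $X$ carries a K\"ahler-Einstein metric~\cite{Fu1}.
Let us call $\psi$ a \emph{K\"ahler-Einstein obstruction} if its invariant
vanishes for all $\CC^*$-actions on all K\"ahler-Einstein Fano $n$-folds.

Two series of these invariants have a direct geometric meaning on a
K\"ahler-Einstein Fano manifold.
The \emph{Bando-Futaki invariant} $F_{c_p}$, given by $c_pc_1^{n+1-p}$,
obstructs K\"ahler metrics in $c_1(X)$ with harmonic $p$-th Chern
form~\cite{Ba,Fu2}.
The invariants $F_{\Td_p}$, defined in the same way by the Todd polynomials,
obstruct asymptotic Chow semistability~\cite{Fu2}.
Both series start with the Futaki character, and one would like to know
how much of the rest is controlled by the K\"ahler-Einstein condition.

For the Todd series, Futaki, Ono and Sano~\cite{FOS} asked whether a metric
of constant scalar curvature forces all invariants to vanish.
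Ono, Sano and Yotsutani~\cite{OSY} showed that it does not:
on the toric K\"ahler-Einstein sevenfold of Nill and Paffenholz~\cite{NiPa},
one has $F_{\Td_p} \ne 0$ for $p = 2, \ldots, 7$.
This leaves open which linear relations do follow from the
K\"ahler-Einstein condition, and whether a bounded number of the invariants
decides about the vanishing of all of them.
We are not aware of an earlier answer to either question.

Our first result treats all polynomials divisible by $c_1^5$.
The dimension of this subspace, divided by that of the space of all $\psi$,
tends to one as $n$ grows.

\begin{theorem}
\label{thm:main1}
Let $n \ge 11$ and let $\psi \in \QQ[c_1,\ldots,c_n]$ be homogeneous
of degree $n+1$ and divisible by $c_1^5$.
Then $\psi$ is a K\"ahler-Einstein obstruction if and only if it is a
multiple of $c_1^{n+1}$.
\end{theorem}

For each of the two classical series, we obtain the complete answer.
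The $F_{\Td_p}$ are the coefficients of the \emph{weight polynomial} $w_X(m)$,
the total weight of the action on $H^0(X,-mK_X)$.

\begin{theorem}
\label{thm:main2}
Let $n \ge 12$ and consider the class of all K\"ahler-Einstein Fano
$n$-folds $X$ with a $\CC^*$-action.
\begin{enumerate}
\item
The invariants $F_{c_1}$ and $F_{c_n}$ vanish on this class, and
$F_{c_2}, \ldots, F_{c_{n-1}}$ are linearly independent functions on it.
\item
The weight polynomials $w_X$ span the vector space
\[
\qquad
W_n := \{w \in \QQ[m]; \ \deg(w) \le n-1, \ w(0)=0, \ w(-1-m) = (-1)^{n+1}w(m)\}.
\]
In particular, the functions $F_{\Td_p}$ span a space of dimension
$\lfloor (n-1)/2 \rfloor$.
\end{enumerate}
\end{theorem}

The next result shows that no number of these invariants that is
independent of the dimension suffices to detect Chow instability.

\begin{theorem}
\label{thm:main3}
For any $p \ge 2$ and $m_0 \ge 1$, there is a K\"ahler-Einstein Fano
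manifold $X$ with $\Aut^0(X) = \CC^*$ such that
\[
F_{c_q} = F_{\Td_q} = 0 \text{ for } q < p,
\qquad
w_X(1) = \ldots = w_X(m_0) = 0,
\qquad
F_{c_p} \ne 0.
\]
If $p$ is even, then also $F_{\Td_p} \ne 0$, and $(X,-mK_X)$ is Chow
unstable for all large $m$.
\end{theorem}

All our manifolds rest on one principle. The Futaki character sees only
the volumes of the quotients of $X$, whereas the higher invariants also see
their Chern classes. So we keep the volumes symmetric and destroy the
symmetry of the Chern classes.
The sevenfold of~\cite{NiPa} is an instance of this, within the class of
$\PP_1$-bundles studied by Koiso and Sakane~\cite{KoSa}.
To gain enough freedom for Theorems~\ref{thm:main1} and~\ref{thm:main3},
we pass to branched covers of a symmetric toric $\PP_1$-bundle; Galois covers
as a source of K\"ahler-Einstein metrics appear in~\cite{AGP}.
We verify their K-polystability on equivariant test configurations,
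through a barycenter condition and an estimate on the quotient,
following the pattern of~\cite{Su,IlSu}.

\begin{remark}
We do not classify all K\"ahler-Einstein obstructions.
Outside the two classical series, the polynomials not divisible by $c_1^5$
remain untreated. Some divisibility assumption is needed in
Theorem~\ref{thm:main1}, because $c_1c_n$ gives zero on every Fano $n$-fold;
see Remark~\ref{rem:relations}.
We do not claim that the exponent five or the bounds on $n$ are optimal.
\end{remark}

Finally, the two series behave differently already in dimension seven.
The following manifold accompanies us through the text;
the proof is given by Examples~\ref{ex:run1} and~\ref{ex:run2}.

\begin{theorem}
\label{thm:example}
Let $Y \subseteq \PP_2 \times \PP_2$ be the flag threefold.
Then the $\PP_1$-bundle $X = \PP(\OO(1,1,1) \oplus \OO_Y(1,1))$ over
$\PP_1^3 \times Y$ is a K\"ahler-Einstein Fano sevenfold, and $(X,-K_X)$ is
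asymptotically Chow polystable. For $p = 3,4,5,6$, no K\"ahler metric in
$c_1(X)$ has a harmonic $p$-th Chern form.
\end{theorem}

\tableofcontents

\section{Higher Futaki invariants}

This section fixes the normalization of the invariants, recalls their
meaning and evaluates them on $\PP_1$-bundles.
We write characteristic classes as polynomials in the power sums
$P_j = x_1^j + \ldots + x_n^j$ of the Chern roots; so $P_1 = c_1$.

\begin{construction}
Let $\CC^*$ act on a Fano $n$-fold $X$. Then $T_X$ is an equivariant
bundle, and integration maps $H^*_{\CC^*}(X,\QQ)$ to $\QQ[u]$.
For $\varphi \in \QQ[P_1,P_2,\ldots]$ set
\[
F_\varphi(X) \ := \ \text{the coefficient of $u$ in } \int_X \varphi(T_X)\, e^{c_1(T_X)}.
\]
If $\varphi$ is homogeneous of degree $p$, then this is the Futaki-Morita
invariant of $\varphi c_1^{n+1-p}/(n+1-p)!$.
We encode the two classical series by
\[
b_X(t) \ := \ \sum_p F_{c_p}(X)\, t^p,
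\qquad\qquad
w_X(m) \ := \ \sum_p F_{\Td_p}(X)\, m^{n+1-p}.
\]
By equivariant Riemann-Roch and Kodaira vanishing, $w_X(m)$ is the total
weight of $H^0(X,-mK_X)$ for $m \ge 0$.
Reversing the action changes all signs simultaneously, which will not matter.
\end{construction}

\begin{remark}
\label{rem:meaning}
Each $F_\varphi$ comes from a character of the Lie algebra of
$\Aut(X)$, see~\cite{FuMo}.
If $X$ is K\"ahler-Einstein, then the following holds.
\begin{enumerate}
\item
The Futaki character $F_1$ vanishes, and so does its multiple $F_{c_1}$;
see~\cite{Fu1}.
\item
If some K\"ahler metric in $c_1(X)$ has a harmonic $p$-th Chern form,
then $F_{c_p} = 0$; see~\cite{Ba,Fu2}.
\item
If $w_X \ne 0$ for some action, then $(X,-mK_X)$ is Chow unstable for all
large~$m$. If $w_X = 0$ for all actions, then it is Chow polystable for all
large~$m$; see~\cite{Fu2,Ma}.
\end{enumerate}
\end{remark}

\begin{remark}
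\label{rem:relations}
On any Fano $n$-fold we have $w_X(0)=0$, and Serre duality gives
$w_X(-1-m) = (-1)^{n+1}w_X(m)$.
Thus, as a polynomial in
\[
z \ := \ 2m+1,
\]
$w_X$ has the parity of $n+1$. If $F_1$ vanishes, then we obtain $w_X \in W_n$.
Moreover, $\CC^*$ acts trivially on all $H^q(X,\Omega^p)$.
Hence, for every $y$, the equivariant integral of
$\prod x_i(1+ye^{-x_i})/(1-e^{-x_i})$ does not depend on $u$.
The derivative of the integrand at $y=-1$ is $c_n \sum 1/(e^{x_i}-1)$, and its
part of degree $n+1$ is $c_1c_n/12$. Therefore $F_{c_n} = 0$.
\end{remark}

\begin{lemma}
\label{lem:products}
Let $Y$ be a Fano manifold of dimension $M$ with the trivial action. Then
\[
b_{X \times Y} = b_X \cdot \beta_Y,
\quad
\beta_Y(t) := \sum_p t^p\int_Y c_p\, e^{c_1},
\qquad
w_{X \times Y} = w_X \cdot \chi(Y,-mK_Y).
\]
If $Y$ runs through the $M$-dimensional products of projective spaces,
then the $\beta_Y$ span, for $M \ge 1$, the $M$-dimensional space
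\[
U_M \ := \ \{\beta \in \QQ[t]; \ \deg(\beta) \le M, \ \beta'(0) = M\beta(0)\},
\]
and the $\chi(Y,-mK_Y)$ span the polynomials in $z$ of degree at most $M$
having the parity of $M$.
\end{lemma}

\begin{proof}
The total Chern class, the Todd class and $e^{c_1}$ are multiplicative.
This gives the product formulas.
No non-trivial linear combination of Chern numbers vanishes on all
$M$-dimensional products of projective spaces~\cite[Thm.~16.7]{MiSt}.
The coefficients of $\beta_Y$ are the numbers $c_pc_1^{M-p}/(M-p)!$,
and the only relation among them is the one between $p=0$ and $p=1$.
Moreover, $\chi(Y,-mK_Y) = \int_Y e^{zc_1/2}\hat{A}$, and the numbers
$c_1^{M-2j}\hat{A}_j$ with $2j \le M$ are independent, because $\hat{A}_j$
is a non-zero polynomial of degree $2j$ in $P_2,P_4,\ldots$
\end{proof}

\begin{proposition}
\label{prop:bundle}
Let $X = \PP(\OO \oplus L)$ be a Fano $\PP_1$-bundle over a manifold $V$,
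with the fiberwise $\CC^*$-action.
Let $\varphi_\pm$ arise from $\varphi$ by replacing $P_j$ with
$P_j(T_V) + (\pm x)^j$. Then
\[
F_\varphi(X) \ = \ \int_V e^{c_1(V)}\,
\frac{\partial}{\partial x}\left(\frac{\varphi_+e^x - \varphi_-e^{-x}}{x}\right)\bigg|_{x = L}.
\]
\end{proposition}

\begin{proof}
The fixed point set consists of two copies of $V$, and their normal bundles have
the equivariant Euler classes $\pm(L+u)$.
Apply the localization formula and differentiate at $u=0$.
\end{proof}

\begin{example}
\label{ex:run1}
Let $Y,Y'$ be Fano threefolds with $-K_Y = 2H$ and $-K_{Y'} = 2H'$.
Take $V = Y \times Y'$ and $L = H-H'$.
With $c_t := \sum t^pc_p$, Proposition~\ref{prop:bundle} reads
\[
b_X \ = \ 2\int_V c_t(V)\,e^{c_1(V)}
\left( \left(\tfrac13+t\right)L + \left(\tfrac1{30}+\tfrac t6\right)L^3
+ \left(\tfrac1{840}+\tfrac t{120}\right)L^5 \right).
\]
Set $\gamma := c_2(Y)H/H^3$ and $\varepsilon := c_3(Y)/H^3$.
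The numbers $u_i := \int_Y H^ic_t(Y)e^{2H}/H^3$ are
\[
u_0 = \tfrac43+4t+2\gamma t^2+\varepsilon t^3,
\quad
u_1 = 2+4t+\gamma t^2,
\quad
u_2 = 2+2t,
\quad
u_3 = 1.
\]
Define $u_i'$ in the same way for $Y'$. The $L^5$-term contributes a multiple
of $u_3u_2'-u_2u_3' = 0$. Thus $b_X$ is a non-zero constant times
\[
\left(\tfrac13+t\right)(u_1u_0'-u_0u_1')
+ \left(\tfrac1{30}+\tfrac t6\right)\bigl(u_0'-u_0+3u_2(u_1-u_1')\bigr).
\]
We use the following threefolds.
\begin{center}
\begin{tabular}{c|c|c|c}
$Y$ & $\PP_1^3$ & flag threefold & $\PP_3$
\\ \hline
$(\gamma,\varepsilon)$ & $(2,4/3)$ & $(2,1)$ & $(3/2,1/2)$
\end{tabular}
\end{center}
Up to non-zero constants, the first two of them give $b_X = t^2g$ and
the last two give $b_X = t^2f$, where
\[
g = 21t+105t^2+140t^3+60t^4,
\qquad
f = 68+345t+585t^2+390t^3+90t^4 .
\]
The first of these sevenfolds is the one from Theorem~\ref{thm:example}.
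Observe that $f$ and $g$ are coprime. Indeed, $f(0) \ne 0$, and the primitive
cubic $g/t$ is irreducible by Eisenstein's criterion at $7$.
By Gauss' lemma it does not divide $f$, as $60$ does not divide $90$.
\end{example}

\section{A lemma on vanishing orders}

We bound the total vanishing order of a basis of sections on a product of
projective spaces by degenerating to monomials.
The argument is that of Blum and Jonsson~\cite[Sec.~7]{BlJo}.
The log discrepancy of a valuation $\nu$ over $Z$ is denoted by $A_Z(\nu)$.

\begin{lemma}
\label{lem:orders}
Let $Z = \PP_{n_1} \times \ldots \times \PP_{n_r}$ with $n_i \ge 1$,
and let $s_1,\ldots,s_h$ be a basis of $H^0(Z,\OO(k_1,\ldots,k_r))$,
where $k_i \ge 1$. Then every divisorial valuation $\nu$ of $\CC(Z)$ satisfies
\[
\nu(s_1) + \ldots + \nu(s_h) \ \le \ C\, A_Z(\nu),
\qquad
C \ := \ h \max_i \frac{k_i}{n_i+1}.
\]
\end{lemma}

\begin{proof}
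Assume $\nu(s_1) \ge \ldots \ge \nu(s_h)$.
Let $E_i$ be the span of $s_1,\ldots,s_i$ and $\mathfrak{b}$ the product
of the base ideals of $E_1,\ldots,E_h$.
Then $\nu(\mathfrak{b}) = \sum \nu(s_i)$, and we have to show
$\lct(\mathfrak{b}) \ge 1/C$.

Choose a one parameter subgroup $\lambda$ of the torus of $Z$ that acts with
pairwise distinct weights on the $h$ monomials.
The family of flags $\lambda(t)E_\bullet$ extends to $t=0$.
The limit flag is fixed by $\lambda$, so its members are spanned by monomials.
Let $\mathfrak{b}_t$ be the product of the base ideals of the flag over $t$.
These are the restrictions of one ideal sheaf on $Z \times \CC$, and
$\lct(\mathfrak{b}_t) = \lct(\mathfrak{b})$ for $t \ne 0$.

The product of all $h$ monomials is locally a section of $\mathfrak{b}_0$.
Its divisor has simple normal crossings, and each coordinate hyperplane of the
$i$-th factor occurs with multiplicity $hk_i/(n_i+1) \le C$.
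Thus $\lct(\mathfrak{b}_0) \ge 1/C$.
As $Z$ is complete, semicontinuity of log canonical
thresholds~\cite[Sec.~9.5.D]{La} yields
$\lct(\mathfrak{b}) \ge \lct(\mathfrak{b}_0)$.
\end{proof}

\section{Constructing Fano manifolds}

We present two constructions. The first one gives the small examples needed
for Theorem~\ref{thm:main2}. The second one depends on many discrete parameters
and serves for Theorems~\ref{thm:main1} and~\ref{thm:main3}.

\begin{construction}
\label{constr:hom}
Let $Y_0,\ldots,Y_r$ be rational homogeneous manifolds of the same dimension
$N \ge 1$ with $-K_{Y_i} = 2H_i$ for line bundles $H_i$. Set
\[
X(Y_0,\ldots,Y_r) \ := \ \PP(H_0 \oplus \ldots \oplus H_r)
\ \to \ Y_0 \times \ldots \times Y_r .
\]
With the tautological class $\zeta$, the anticanonical class is
$(r+1)\zeta + \sum H_i$, which is ample. We have
\[
H^0(X,-mK_X) \ = \ \bigoplus_{k_0+\ldots+k_r = (r+1)m} \ \bigotimes_i H^0(Y_i,(m+k_i)H_i),
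\]
where $k_i \ge 0$. The fiberwise torus acts on a summand with the weight
$(k_0-m,\ldots,k_r-m)$. We let $\CC^*$ act by scaling $H_0$.
Writing $h_i(x) := \chi(Y_i,(x-1)H_i)$, we obtain
\[
w_X(m) \ = \ \sum_{k_0+\ldots+k_r = (r+1)m} (k_0-m) \prod_i h_i(m+k_i+1).
\]
\end{construction}

\begin{proposition}
\label{prop:homKE}
Every $X = X(Y_0,\ldots,Y_r)$ admits a K\"ahler-Einstein metric.
\end{proposition}

\begin{proof}
A Fano homogeneous toric bundle over a flag manifold is K\"ahler-Einstein
if its Futaki character vanishes~\cite{PoSp}; for $r=1$ see~\cite{KoSa}.
Since $H_i-H_j$ has no sections for $i \ne j$, the Lie algebra of $\Aut(X)$
is the sum of a semisimple algebra and the Lie algebra of the fiberwise torus.
On the latter, the Futaki character is a multiple of the barycenter of the simplex
$\{t_i \ge -1, \ \sum t_i = 0\}$ with respect to the density $\prod (2+t_i)^N$.
This barycenter is fixed by all permutations of the coordinates and thus
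vanishes.
\end{proof}

\begin{example}
\label{ex:run2}
We continue Example~\ref{ex:run1}. By Proposition~\ref{prop:homKE},
both sevenfolds are K\"ahler-Einstein. For $r=1$ we have
\[
w_X \ = \ \sum_{|j| \le m} j\, h_0(z+j)\,h_1(z-j).
\]
For $\PP_1^3$ and for the flag threefold, $h(x) = x^3$ holds.
Hence the first sevenfold satisfies $w_X = 0$ for the fiberwise action and,
by the structure of its Lie algebra, for every action.
On the other hand, $b_X$ is a non-zero multiple of
$21t^3+105t^4+140t^5+60t^6$.
Remark~\ref{rem:meaning} now gives Theorem~\ref{thm:example}.
\end{example}

\begin{proposition}
\label{prop:weights}
Consider the manifolds
\[
X_7 := X(\PP_3,\PP_1^3),
\qquad
X_9 := X(\PP_3 \times \PP_1,\PP_1^4),
\qquad
X_{11} := X(\PP_1^3,\PP_3,\PP_3)
\]
of dimensions $7$, $9$ and $11$. Up to non-zero constants, we have
\[
w_{X_7} = (z^2-1)\,z^2\,(17z^2+7),
\qquad
w_{X_9} = (z^2-1)\,z^2\,(407z^4+302z^2+155).
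\]
The polynomial $w_{X_{11}}$ does not vanish at $z=0$.
\end{proposition}

\begin{proof}
Throughout, we ignore non-zero constant factors.
The polynomial of $\PP_1$ is $x$ and that of $\PP_3$ is $h(x) := x^3-x/4$.
For $X_7$, which is the sevenfold of~\cite{NiPa}, and for $X_9$,
the formula of Example~\ref{ex:run2} becomes
\[
\sum_{|j| \le m} j\,(z+j)^{e}(z-j)^{e+2}
\ = \
-2z \sum_{|j| \le m} j^2(z^2-j^2)^e
\]
with $e=1$ and $e=2$, respectively. The sums of $j^2$, $j^4$ and $j^6$ over
$|j| \le m$ equal $z(z^2-1)$ times
\[
\frac1{12},
\qquad
\frac{3z^2-7}{240},
\qquad
\frac{3z^4-18z^2+31}{1344}.
\]
Inserting these gives the first two claims.

We turn to $X_{11}$. Here $h_0(x) = h(x) + x/4$, and the summand $h(x)$
contributes zero by symmetry. With $y_i := k_i+1/2$, we are left with
\[
w_{X_{11}} \ = \ \sum_{y_0+y_1+y_2 = 3z/2}
\left(y_0^2-\tfrac{z^2}4\right) h\left(y_1+\tfrac z2\right) h\left(y_2+\tfrac z2\right).
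\]
Set $\sigma(\tau) := \sum_{k \ge 0} e^{-(k+1/2)\tau} = 1/(2\sinh(\tau/2))$.
For polynomials $g_0,g_1,g_2$ and $s \in 3/2+\ZZ_{\ge 0}$, the residue theorem
in the variable $e^{-\tau}$ gives
\[
\sum_{y_0+y_1+y_2=s} \ \prod_i g_i(y_i)
\ = \
\Res_{\tau=0} \ e^{s\tau}\prod_i \bigl(g_i(-\partial_\tau)\sigma\bigr)\, d\tau ,
\]
and the right hand side is a polynomial in $s$.
So the value of $w_{X_{11}}$ at $z=0$ is the residue of
$\sigma''\cdot(h(\partial_\tau)\sigma)^2$. We have
\[
(\sigma')^2 = \sigma^4+\tfrac14\sigma^2,
\qquad
\sigma'' = 2\sigma^3+\tfrac14\sigma,
\qquad
h(\partial_\tau)\sigma = 6\sigma^2\sigma'.
\]
Using $1/\sigma$ as a local coordinate, one finds
$\Res \sigma^{2k+1}d\tau = 4^{-k}\binom{-1/2}{k}$.
Thus, the residue in question is $36$ times
\[
\Res \left(\tfrac1{16}\sigma^7+\tfrac34\sigma^9+2\sigma^{11}\right) d\tau
\ = \
\frac{-40+105-63}{2^{17}}
\ \ne \ 0 .
\qedhere
\]
\end{proof}

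\begin{construction}
\label{constr:cover}
Fix $N \ge 4$ and let $M=0$ or $M \ge 2$.
On $Z := \PP_N \times \PP_N \times \PP_M$ we have the hyperplane classes
$a,b,c$, where $c=0$ if $M=0$. Set
\[
H \ := \ 2a+2b+c,
\qquad\qquad
L \ := \ a-b.
\]
The \emph{defining data} are a list $D = (D_1,\ldots,D_s)$ of non-zero classes
satisfying
\[
D_r = d_ra+d_r'b+d_r''c,
\quad
d_r,d_r',d_r'' \in \ZZ_{\ge0},
\qquad
\sum D_r = (N-1)(a+b)+Mc .
\]
Choose general sections $f_r$ of $2D_r$. By Bertini's theorem, their divisors
sum up to a reduced simple normal crossing divisor $B$.
The equations $y_r^2 = f_r$ define a smooth subvariety $V$ of the total space of
$\bigoplus \OO(D_r)$. The projection $\pi \colon V \to Z$ is a Galois cover of
degree $2^s$ with
\[
\pi_*\OO_V \ = \ \bigoplus_{I \subseteq \{1,\ldots,s\}} \OO\Bigl(-\sum_{r \in I} D_r\Bigr).
\]
In particular, $V$ is connected. We set
\[
X(D) \ := \ \PP_V(\OO \oplus \pi^*L),
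\qquad\qquad
X' \ := \ \PP_Z(\OO \oplus L),
\]
both with the fiberwise $\CC^*$-action, and denote by $\Delta$ the pullback
of $\frac12B$ to $X'$.
\end{construction}

\begin{proposition}
\label{prop:cover}
The pair $(X',\Delta)$ is klt and log Fano, and $X(D)$ is a Fano manifold of
dimension $2N+M+1$. Moreover,
\[
2^{-s}F_\varphi(X(D)) \ = \ \int_Z e^{H}\,
\frac{\partial}{\partial x}\left(\frac{\varphi_+e^x - \varphi_-e^{-x}}{x}\right)\bigg|_{x = L},
\]
where $\varphi_\pm$ arises from $\varphi$ by replacing $P_j$ with
$p_j + (\pm x)^j$, and
\[
p_j \ := \ (N+1)(a^j+b^j)+(M+1)c^j-(2^j-1)\sum_r D_r^j .
\]
\end{proposition}

\begin{proof}
The pair is klt because $B$ has simple normal crossings.
We have $-K_Z-\frac12B = H$. Hence $-K_{X'}-\Delta = 2\zeta+H-L$ with the
tautological class $\zeta$, and this is ample because $H-L$ and $H+L$ are.
The canonical class of $X(D)$ is the pullback of $K_{X'}+\Delta$ under the
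finite map $X(D) \to X'$.
By its equations, $V$ has the tangent class
$\pi^*(T_Z+\sum \OO(D_r)-\sum\OO(2D_r))$ in K-theory.
So $P_j(T_V) = \pi^*p_j$, and Proposition~\ref{prop:bundle} applies.
\end{proof}

\begin{remark}
\label{rem:mu}
The derivative of $(e^x-e^{-x})/x$ equals $\int_{-1}^1 te^{tx}dt$.
For $k_2 < k_1 \le N$ and $k_3 \le M$, we will need the number
\[
\mu(k_1,k_2,k_3)
 := 
\int_{-1}^1 t\int_Z a^{k_1}b^{k_2}c^{k_3}e^{H+tL}\,dt
 = 
\frac{\int_{-1}^1 t\,(4-t^2)^{N-k_1}(2-t)^{k_1-k_2}\,dt}{(N-k_1)!\,(N-k_2)!\,(M-k_3)!}.
\]
Comparing the integrand at $t$ and $-t$ shows $\mu(k_1,k_2,k_3) < 0$.
\end{remark}

\section{Equivariant K-polystability}

We show that $X(D)$ is K\"ahler-Einstein for every choice of $D$.
Let $(X',\Delta)$ be a klt log Fano pair and $v$ a divisorial valuation.
For sufficiently divisible $m$, let $h_m$ be the dimension of
$H^0(X',-m(K_{X'}+\Delta))$. One defines
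\[
S_m(v) := \max \frac{v(s_1)+\ldots+v(s_{h_m})}{mh_m},
\qquad
\beta(v) := A_{X',\Delta}(v)-\lim_{m \to \infty} S_m(v),
\]
where the maximum runs over all bases; the limit exists by~\cite{BlJo}.

\begin{remark}
\label{rem:kstab}
We use the following results.
\begin{enumerate}
\item
If a torus acts on $(X',\Delta)$, then the pair is K-polystable provided that
every equivariant special test configuration has a non-negative
Donaldson-Futaki invariant, with zero only for product
configurations~\cite[Thm.~1.4]{LWX}.
\item
A non-trivial special test configuration is the Rees construction of a
divisorial valuation $v$, and its Donaldson-Futaki invariant is a positive
multiple of $\beta(v)$; see~\cite{Fj,Li}.
In the equivariant case, $v$ is invariant.
\item
If $X \to X'$ is a finite Galois cover and $K_X$ is the pullback of
$K_{X'}+\Delta$, then $X$ is K-polystable if and only if $(X',\Delta)$
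is~\cite[Thm.~1.2]{LiZh}.
\item
A K-polystable Fano manifold is K\"ahler-Einstein~\cite{CDS,Ti}.
\end{enumerate}
\end{remark}

\begin{theorem}
\label{thm:coverKE}
Every manifold $X(D)$ from Construction~\ref{constr:cover} admits a
K\"ahler-Einstein metric.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:kstab}, it suffices to examine $\beta(v)$ for the
$\CC^*$-invariant divisorial valuations $v$ over $(X',\Delta)$.
The restriction $\nu$ of $v$ to $\CC(Z)$ is divisorial or
trivial~\cite[Lemma~4.1]{BHJ}.
Trivializing $L$ near the center of $\nu$ gives a fiber coordinate $y$ on $X'$.
Set $\xi := v(y)$. By invariance,
\[
v\Bigl(\sum g_jy^j\Bigr) \ = \ \min_j \bigl(\nu(g_j)+j\xi\bigr),
\qquad g_j \in \CC(Z).
\]
Thus $v$ is monomial with respect to the divisor of $\nu$ and one of the
fixed sections $y=0$, $y=\infty$. As $(Z,B)$ is log canonical, we obtain
\[
A_{X',\Delta}(v) \ = \ A_Z(\nu)-\tfrac12\nu(B)+|\xi| \ \ge \ \tfrac12A_Z(\nu)+|\xi| .
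\]

The eigenspaces of $H^0(X',-m(K_{X'}+\Delta))$ are the $H^0(Z,mH+jL)$ with
$|j| \le m$. Their dimensions satisfy $h_{m,j} = h_{m,-j}$.
With a suitable choice between $y$ and $y^{-1}$, an element $g$ of the
$j$-th eigenspace is locally the section $gy^j(y\partial_y)^m$. Its value
under $v$ is $\nu(g)+j\xi+m|\xi|$.
Since $v$ is invariant, $S_m(v)$ is attained on a basis of eigenvectors.
In the sum over such a basis, the terms $j\xi$ cancel.

If $\nu$ is trivial, then $\beta(v) = 0$, and $v$ is a multiple of the order
along a fixed section. The associated test configuration is a product.
Now let $\nu$ be divisorial. The class $mH+jL$ has the degrees $2m+j$, $2m-j$ and,
if $M \ge 2$, the further degree $m$.
Due to $N \ge 4$, the maximum in Lemma~\ref{lem:orders} is at most $(2m+|j|)/5$.
Hence
\[
S_m(v) \ \le \ |\xi| + A_Z(\nu) \sum_{|j| \le m} \frac{h_{m,j}}{h_m}\cdot\frac{2+|j|/m}{5}.
\]
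The measures $\sum_j h_{m,j}h_m^{-1}\delta_{j/m}$ converge to the probability
measure on $[-1,1]$ with density proportional to $(4-t^2)^N$.
This density strictly decreases in $|t|$, so the mean of $|t|$ is less than $1/2$.
We conclude $\lim S_m(v) < |\xi|+\frac12A_Z(\nu)$ and thus $\beta(v)>0$.
\end{proof}

\section{Evaluating the invariants}

It remains to select suitable members of our families.
For the first theorem we use Alon's Combinatorial
Nullstellensatz~\cite[Thm.~1.2]{Al}: if a polynomial of total degree $k$
contains a monomial $\prod x_i^{\alpha_i}$ of degree $k$, then it is non-zero
at some integral point with $0 \le x_i \le \alpha_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The multiples of $c_1^{n+1}$ are obstructions by Remark~\ref{rem:meaning}.
Any other $\psi$ divisible by $c_1^5$ can be written as
\[
\psi \ = \ \sum_{p=0}^k \varphi_p\,\frac{c_1^{n+1-p}}{(n+1-p)!},
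\qquad
2 \le k \le n-4,
\qquad
\varphi_k \ne 0,
\]
with $\varphi_p \in \QQ[P_2,\ldots,P_k]$ homogeneous of degree $p$.
The invariant of $\psi$ is then $F_\varphi$ for $\varphi := \sum \varphi_p$.
Set $N := 4$ and $M := n-9 \ge 2$. In view of Theorem~\ref{thm:coverKE},
we have to find defining data $D$ with $F_\varphi(X(D)) \ne 0$.

\medskip
\noindent
\emph{Step 1.}
Consider $d,d',d'' \in \ZZ_{\ge0}^k$ with
$\sum d_r \le 3$, $\sum d_r' \le 3$ and $\sum d_r'' \le M$,
and set $E_r := d_ra+d_r'b+d_r''c$.
Dropping the zero classes among the $E_r$ and appending the missing numbers of
copies of $a$, $b$ and $c$ produces defining data $D$. These satisfy
\[
\sum D_r^j = \sum_{r=1}^k E_r^j
+\Bigl(3-\sum d_r\Bigr)a^j+\Bigl(3-\sum d_r'\Bigr)b^j+\Bigl(M-\sum d_r''\Bigr)c^j .
\]
So, for $j \ge 2$, the class $p_j$ of Proposition~\ref{prop:cover} is a
polynomial of degree at most $j$ in $(d,d',d'')$, and its part of degree $j$ is
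$(1-2^j)\sum E_r^j$.
Consequently, $2^{-s}F_\varphi(X(D))$ is given by a polynomial
$\Phi(d,d',d'')$ of degree at most $k$.

\medskip
\noindent
\emph{Step 2.}
We determine the part $\Phi_k$ of degree $k$.
Let $G(x_1,\ldots,x_k)$ arise from $\varphi_k$ by replacing $P_j$ with
$(1-2^j)(x_1^j+\ldots+x_k^j)$.
The first $k$ power sums in $k$ variables are algebraically independent,
hence $G \ne 0$. Treating $a,b,c$ as indeterminates, we expand
\[
G(E_1,\ldots,E_k) \ = \ \sum_{k_1+k_2+k_3=k} G_{k_1,k_2,k_3}(d,d',d'')\,a^{k_1}b^{k_2}c^{k_3}.
\]
Here $G_{k_1,k_2,k_3}$ is homogeneous of the degrees $k_1,k_2,k_3$ in $d,d',d''$.
It is non-zero, because for $d=d'=d''$ it becomes a multinomial coefficient
times $G(d)$.
As $2 \le k \le M+5$, we can choose the three degrees such that
\[
0 \le k_2 < k_1 \le 3,
\qquad
0 \le k_3 \le M .
\]
By Proposition~\ref{prop:cover}, the component of $\Phi_k$ having these degrees is
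$\mu(k_1,k_2,k_3)\,G_{k_1,k_2,k_3}$. It is non-zero by Remark~\ref{rem:mu}.

\medskip
\noindent
\emph{Step 3.}
Apply the Combinatorial Nullstellensatz to a monomial of this component.
We obtain $d,d',d'' \in \ZZ_{\ge 0}^k$ with $\Phi(d,d',d'') \ne 0$ whose
coordinate sums are at most $k_1$, $k_2$ and $k_3$, respectively.
This point meets the conditions of Step~1 and gives the desired $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The vanishing statements and $w_X \in W_n$ were noted in
Remarks~\ref{rem:meaning} and~\ref{rem:relations}.
Products of K\"ahler-Einstein Fano manifolds are K\"ahler-Einstein.
Thus we may multiply the examples from Construction~\ref{constr:hom} with
products of projective spaces and use Lemma~\ref{lem:products}.

For~(i), we must show that the $b_X$ span $t^2,\ldots,t^{n-1}$.
Set $M := n-7 \ge 5$ and take $f,g$ from Example~\ref{ex:run1}.
The span of the $b_X/t^2$ contains the image of
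\[
U_M \times U_M \ \to \ \QQ[t]_{\le M+4},
\qquad
(\beta_1,\beta_2) \ \mapsto \ f\beta_1+g\beta_2 .
\]
As $f$ and $g$ are coprime of degree four, the kernel consists of the pairs
$(g\rho,-f\rho)$ with $\deg(\rho) \le M-4$ and $g\rho,f\rho \in U_M$.
The condition $g\rho \in U_M$ means $\rho(0)=0$, and then $f\rho \in U_M$ means
$\rho'(0)=0$. So the kernel has dimension $M-5$ and the image has dimension $M+5$.
The map is therefore surjective.

For~(ii), first let $n \ge 11$ be odd and set $q := z^2$.
Dividing by $q-1$ identifies $W_n$ with the polynomials in $q$ of degree at most
$(n-3)/2$. We apply Proposition~\ref{prop:weights}.
The products with $X_7$ span all multiples of $q(17q+7)$ in this space,
that is, the subspace of codimension two given by vanishing at $q=0$ and at
$q=-7/17$.
The span of the products with $X_9$ contains $q(407q^2+302q+155)$.
This vanishes at $0$ but not at $-7/17$, since the quadratic factor has no real zero.
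The span of the products with $X_{11}$ contains a polynomial that does not vanish
at $0$. Together they span $W_n$.
For even $n \ge 12$ we have $W_n = zW_{n-1}$, and taking products with $\PP_1$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
We use Prouhet's partition. The polynomial
\[
y^{3m_0+1}\prod_{i=0}^{p-1}\bigl(1-y^{2^i}\bigr)
\ = \
\sum_{d \in S} y^d-\sum_{d \in S'} y^d
\]
defines two disjoint sets $S,S'$ of $2^{p-1}$ integers greater than $3m_0$.
It vanishes to the exact order $p$ at $y=1$.
Hence the $j$-th power sums of $S$ and $S'$ agree for $j<p$ and differ for $j=p$.
Take $M := 0$ and $N := 1+\sum_{d \in S}d$; then $N \ge \max(4,p)$.
Let $D$ consist of the classes $da$ with $d \in S$ and $db$ with $d \in S'$.
By Theorem~\ref{thm:coverKE}, the manifold $X := X(D)$ is K\"ahler-Einstein.

We show $\Aut^0(X) = \CC^*$. By the formula for $\pi_*\OO_V$, the classes
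$\pi^*a$ and $\pi^*b$ have only the sections coming from $Z$, and $\pm\pi^*L$
have none. So $\Aut^0(V)$ acts on $Z$ and preserves each component of $B$.
On either factor $\PP_N$, it preserves a smooth hypersurface of degree at least
three and thus acts trivially. Hence $\Aut^0(V)$ is trivial.
By Blanchard's lemma, $\Aut^0(X)$ acts along the fibers of $X \to V$.
It therefore equals $\Aut(\OO \oplus \pi^*L)/\CC^* = \CC^*$.

For $m \le m_0$ and $|j| \le m$, both degrees of $mH+jL$ are at most $3m_0$.
Thus the $j$-th eigenspace $H^0(V,\pi^*(mH+jL))$ of $H^0(X,-mK_X)$ equals
$H^0(Z,mH+jL)$. Its dimension is even in $j$, and we get $w_X(m) = 0$.

Finally, we evaluate the formula of Proposition~\ref{prop:cover}.
The derivative occurring there is odd in $x$, and exchanging $a$ and $b$
sends $L$ to $-L$. So the integral vanishes if all the $p_j$ involved are
symmetric in $a,b$.
By the choice of $S$ and $S'$, the classes $p_1,\ldots,p_{p-1}$ are symmetric,
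and $p_p$ is the sum of a symmetric class and $\delta a^p$ with $\delta \ne 0$.
Consequently, $F_\varphi(X) = 0$ for all $\varphi$ of degree less than $p$.
If $\varphi$ is homogeneous of degree $p$ and contains $P_p$ with the
coefficient $\kappa$, then
\[
F_\varphi(X) \ = \ 2^s\,\kappa\,\delta\,\mu(p,0,0).
\]
For $c_p$ we have $\kappa = (-1)^{p-1}/p$.
For $\Td_p$ we have $\kappa = -B_p/(p \cdot p!)$ with the Bernoulli number $B_p$,
which is non-zero for even $p$.
Remarks~\ref{rem:mu} and~\ref{rem:meaning} give the remaining assertions.
\end{proof}

\end{document}
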